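\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Convergence of coalescing random walks and the voter model on critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that coalescing random walks started from every vertex of a finite network have a scaling limit whenever the networks converge, as measured resistance metric spaces, to a compact space satisfying a pointwise lower resistance bound. This gives limit laws for the coalescence time, and for the consensus time of the voter model, on the critical Erd\H{o}s--R\'enyi graph, on critical Galton--Watson trees and on large critical percolation clusters in high dimensions. Both quenched and annealed statements are obtained. An example shows that convergence of the spaces, which is enough for a single walk, is not enough for two.
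\end{abstract}

\section{Introduction}

Place a particle on each vertex of a finite connected graph, let the particles perform independent continuous time random walks, and merge any two that meet. Our aim is to identify the scaling limit of this system on critical random graphs, and in particular the limiting law of the time at which a single particle remains. By duality, this is also the law of the time taken by the voter model to reach consensus from distinct opinions.

Limit theorems for this system are known in two situations. If the walk mixes much faster than two particles meet, then the geometry is forgotten and the limit is described by Kingman's coalescent. This was proved for tori of dimension at least two by Cox \cite{Cox}, and under general conditions by Oliveira \cite{OlivMF}. The other known cases are particular low-dimensional spaces. These include the line and the circle \cite{Arratia,Cox,FINR}, and the Sierpi\'nski gasket, where Evans, Morris and Sen \cite{EMS} showed that coalescing Brownian motions come down from infinity, and Berestycki, Garban and Sen \cite{BGS} proved an invariance principle.

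Critical random graphs fall into neither class. Their mixing and hitting times are of the same order, and their scaling limits are random and not uniformly regular. The coalescence time can be bounded using a general theorem of Oliveira \cite{Oliv}, and meeting and coalescence times in the largest component of the Erd\H{o}s--R\'enyi graph have recently been estimated by Koval, Peres and Trapman \cite{KPT}. To the best of our knowledge, no limit law has been proved in the critical window, or even for a uniform random tree.

Much more is known about independent walks. Croydon found the scaling limit of the walk on trees converging to the continuum random tree \cite{Cr08}, then on the critical random graph \cite{Cr12}, and then on any sequence of networks converging as measured resistance metric spaces \cite{Cr18}. Noda \cite{Noda} proved convergence of the collision measure of two walks, and these results have now been extended to high-dimensional percolation \cite{CCF}. Two obstacles separate this work from coalescence. The first meeting time is a continuous function of neither the paths nor the collision measure, and we will see that it can fail to converge. Furthermore, the number of particles at time zero diverges.

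Our strategy is taken from \cite{Cr08}. There, a tree is replaced by the part spanned by $k$ points sampled from its mass measure, a limit theorem is proved for fixed $k$, and a tightness estimate, uniform in the size of the tree, allows $k$ to tend to infinity. Here, the $k$ sampled points are the starting positions of $k$ particles. As in \cite{Cr08}, the step for fixed $k$ rests on an additive functional, which in our case is the collision local time.

By a \emph{network} we mean a finite connected graph $F$ with at least two vertices, conductances $c(x,y)$, and a measure $\mu$ charging every vertex. Its walk jumps from $x$ to $y$ at rate $c(x,y)/\mu(x)$, and its effective resistance metric is denoted $R$. More generally, a compact resistance metric space $(F,R)$ with a finite Borel measure $\mu$ of full support carries a canonical Markov process $X$, see Section \ref{rms}. In either case, let $X^1,X^2,\dots$ be independent copies of the process, each started from $\pi:=\mu/\mu(F)$. Set $M_{ij}:=\inf\{t\geq0:X^i_t=X^j_t\}$, and define lifetimes by $\kappa_1:=\infty$ and
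\begin{equation}\label{kappa}
\kappa_j:=\min\{M_{ij}:\ i<j,\ M_{ij}<\kappa_i\},\qquad j\geq2.
\end{equation}
Thus a particle dies on meeting a living particle with a smaller label. The configuration, the number of particles and the coalescence time are
\[\xi_t:=\sum_{j:\,\kappa_j>t}\delta_{X^j_t},\qquad N(t):=\#\{j:\kappa_j>t\},\qquad T:=\sup_{j\geq2}\kappa_j.\]
On a network every vertex is sampled, so $\xi$ is exactly the system described in the first paragraph. We add an index $n$ to objects associated with the $n$th network, and write $B(x,r)$ for an open ball.

\begin{ass}\label{a1}
The networks $(F_n,R_n,\mu_n)$ converge in the Gromov--Hausdorff--Prohorov sense to a compact resistance metric space $(F,R)$ with at least two points, equipped with a finite Borel measure $\mu$ of full support. That is, all the spaces are isometrically embedded in a compact metric space $(K,d)$, in which $F_n\to F$ in the Hausdorff metric and $\mu_n\to\mu$ weakly.
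\end{ass}

\begin{ass}\label{a2}
For every $x\in F$, $\ \limsup_{r\to0}r^{-1}R(x,F\setminus B(x,r))>0$.
\end{ass}

Assumption \ref{a2} concerns only the limit space, does not involve the measure, and asks for no uniformity in $x$. It holds in every doubling space (Lemma \ref{doubling}), which covers the Sierpi\'nski gasket with an arbitrary measure of full support. In the following quenched result, $\Rightarrow$ denotes convergence in distribution, $c_0$ is the space of null sequences with the supremum norm, and $h:=\mu(F)\,\mathrm{diam}F$.

\begin{thm}\label{main}
Suppose Assumptions \ref{a1} and \ref{a2} hold. Then $(\kappa_j)_{j\geq2}\in c_0$ almost surely, and
\[\left((X^{n,j})_{j\geq1},(\kappa^n_j)_{j\geq2}\right)\Rightarrow\left((X^j)_{j\geq1},(\kappa_j)_{j\geq2}\right)\]
in $D(\mathbb{R}_+,K)^{\mathbb N}\times c_0$. Moreover:

(a) the finite-dimensional distributions of the measure-valued processes $(\xi^n_t)_{t>0}$ converge to those of $(\xi_t)_{t>0}$, and $\E N_n(t)\to\E N(t)\leq\max\{2,12h/t\}$ for every $t>0$;

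(b) $T_n\Rightarrow T$ with convergence of all moments, and $T$ has a non-atomic law on $(0,\infty)$.
\end{thm}

In the voter model on a network, $x$ adopts the opinion of $y$ at rate $c(x,y)/\mu(x)$. Let $\eta^n$ be this process on $F_n$, started from independent Bernoulli($\theta$) opinions, where $\theta\in(0,1)$, and let $C_n$ be the first time that all opinions agree.

\begin{cor}\label{voter}
Under Assumptions \ref{a1} and \ref{a2}, for every $t>0$,
\[\Pp(C_n\leq t)\to\E\left(\theta^{N(t)}+(1-\theta)^{N(t)}\right),\]
and the random measure $\sum_{x}\pi_n(x)\delta_{(x,\eta^n_t(x))}$ on $K\times\{0,1\}$ converges in distribution. All moments of $C_n$ converge.
\end{cor}

We now turn to random graphs. In the next result, the walks either all cross each edge at rate one, or all jump at total rate one. These choices correspond to the counting measure and the degree measure respectively.

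\begin{thm}\label{ann}
Let $(G_n,s_n)$ be one of the following.

(i) $G_n$ is the largest component of the Erd\H{o}s--R\'enyi graph $G(n,n^{-1}+\lambda n^{-4/3})$, where $\lambda\in\mathbb R$, and $s_n=n$.

(ii) $G_n$ is a Galton--Watson tree with critical, aperiodic offspring distribution of finite positive variance, conditioned to have $n$ vertices, and $s_n=n^{3/2}$.

(iii) $G_n$ is the cluster of the origin in critical bond percolation on $\mathbb Z^d$, with $d$ sufficiently large, conditioned to have at least $n$ vertices, and $s_n=n^{3/2}$.

Then the conditional law given $G_n$ of the coalescence time divided by $s_n$ converges in distribution, jointly with its moments, to the law of $T$ on the scaling limit of $G_n$. The corresponding statement holds for the consensus time of Corollary \ref{voter}. In particular, the annealed laws of both rescaled times converge.
\end{thm}

Some condition beyond Assumption \ref{a1} is necessary.

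\begin{propn}\label{counter}
There is a sequence of trees satisfying Assumption \ref{a1} for which the meeting time $M^n_{12}=\kappa^n_2$ does not converge in distribution.
\end{propn}

We remark that Assumption \ref{a2} fails at the branch points of stable trees of index less than two, and we do not settle that case. Nor do we obtain an explicit formula for the law of $T$.

Section \ref{prelim} contains background material and an overview of the argument. Theorem \ref{main} and Corollary \ref{voter} are proved in Sections \ref{meet}--\ref{quenched}, and Theorem \ref{ann} in Section \ref{annealed}. The appendix contains two random walk estimates and the proof of Proposition \ref{counter}.

\section{Preliminaries}\label{prelim}

\subsection{Resistance metric spaces and processes}\label{rms}

We refer to \cite{Kigami,Cr18} for the facts in this section. A resistance metric is a metric whose restriction to each finite set is the effective resistance of some network on that set. It determines a resistance form $\En$, which for a network is $\En(f)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2$. For a closed set $A$ not containing $x$,
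\[R(x,A)^{-1}:=\inf\{\En(f):\ f(x)=1,\ f|_A=0\}.\]
Truncation does not increase energy, $\En(f\vee g)\leq\En(f)+\En(g)$, and
\begin{equation}\label{holder}
|f(x)-f(y)|^2\leq R(x,y)\En(f).
\end{equation}
The Green function with pole at $z$, grounded at $x$, is
\begin{equation}\label{green}
g_x(y,z):=\tfrac12\left(R(x,y)+R(x,z)-R(y,z)\right),
\end{equation}
and $\En(g_x(\cdot,z))=R(x,z)$. For a finite set $W$ not containing $x$, Thomson's principle reads
\begin{equation}\label{thomson}
R(x,W)=\min_\nu\sum_{w,w'\in W}\nu(w)\nu(w')g_x(w,w'),
\end{equation}
where the minimum is over probability measures on $W$.

If $(F,R)$ is compact and $\mu$ is finite with full support, then $\En$ is a regular Dirichlet form on $L^2(\mu)$. The associated process $X$ is a conservative Feller process, reversible with respect to $\pi$. In particular, it has no fixed times of discontinuity. The following invariance principle is due to Croydon \cite[Theorems 1.2 and 7.1]{Cr18}.

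\begin{lem}\label{inv}
Under Assumption \ref{a1}, if $x_n\in F_n$ converges to $x\in F$, then the walk $X^n$ started from $x_n$ converges in distribution in $D(\mathbb R_+,K)$ to $X$ started from $x$.
\end{lem}

Since $\pi_n\to\pi$ weakly, the stationary processes converge as well. We write $\Pp_{y,z}$ for the law of two independent copies $(X,Y)$ of a process started from $(y,z)$, and $M$ for their first meeting time.

\subsection{Coalescing systems}\label{cs}

Suppose that all the $M_{ij}$ are finite, which we will see holds almost surely. By right-continuity, $X^i$ and $X^j$ agree at time $M_{ij}$. Living particles occupy distinct points, because if $i<j$, $\kappa_i>t$ and $X^i_t=X^j_t$, then $\kappa_j\leq M_{ij}\leq t$. Hence for $j\geq2$ there is a unique index $p(j)<j$ with
\[M_{p(j)j}=\kappa_j<\kappa_{p(j)}.\]
The label of the particle that carries $j$ at time $t$ is defined recursively by $a_t(j):=j$ if $\kappa_j>t$, and $a_t(j):=a_t(p(j))$ otherwise.

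On a network, we will also use the graphical construction \cite{Liggett}. Each ordered pair $(x,y)$ has a Poisson clock of rate $c(x,y)/\mu(x)$, and when this rings any particle at $x$ moves to $y$. This defines a path from every space-time point, and two such paths are independent walks until they meet. The paths started at time zero from the first $k$ sampled points form a system with the same law as that defined by (\ref{kappa}) from $X^1,\dots,X^k$. Reversing time gives the duality with the voter model: the opinions at time $t$ are distributed as the initial opinions read off at the time $t$ positions of the coalescing walks.

\subsection{Overview of proof}

Writing $\xi^{n,k}$ and $\xi^{(k)}$ for the systems generated by the first $k$ particles, the scheme is
\[\xi^n\ \approx\ \xi^{n,k}\ \Rightarrow\ \xi^{(k)}\ \to\ \xi.\]
The middle step needs the fact that two walks which are close in the resistance metric meet quickly (Proposition \ref{local}). A first moment calculation for the collision local time gives a positive chance of meeting at each scale supplied by Assumption \ref{a2}, and we use many scales to bring the probability close to one. This is the only place where Assumption \ref{a2} enters. For the first step, we bound the number of particles alive at a small time $\delta$ uniformly in $n$ (Proposition \ref{cdi}). We then show that these few particles are absorbed by a system of $k$ sampled particles started at time $\delta$ (Proposition \ref{tight}).

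\section{Convergence of meeting times}\label{meet}

Assumptions \ref{a1} and \ref{a2} are in force throughout this section. We start by transferring resistance bounds from the limit space to the networks.

\begin{lem}\label{transfer}
Let $x_n\in F_n$ converge to $x\in F$, and suppose $A:=F\setminus B(x,r)$ is non-empty and $\varrho:=R(x,A)>0$. Then $\liminf_nR_n(x_n,F_n\setminus B(x,2r))\geq\varrho/4$.
\end{lem}
\begin{proof}
Let $W\subseteq A$ be a finite set such that every point of $A$ is within $\varrho/16$ of $W$, and form $W_n\subseteq F_n$ by approximating each point of $W$. By (\ref{thomson}), $R_n(x_n,W_n)\to R(x,W)\geq\varrho$. Let $f_n$ be equal to one at $x_n$, vanish on $W_n$, and have energy $R_n(x_n,W_n)^{-1}$. For large $n$, this energy is at most $2/\varrho$, and every $z\in F_n\setminus B(x,2r)$ is within $\varrho/8$ of $W_n$. Hence (\ref{holder}) gives $f_n(z)\leq1/2$. The function $(2f_n-1)_+$ is therefore equal to one at $x_n$, vanishes outside $B(x,2r)$, and has energy at most $4/R_n(x_n,W_n)$.
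\end{proof}

Let $e_r$ denote an exponential random variable of rate $2/r$, independent of the walks.

\begin{lem}\label{onescale}
For each $x\in F$ there are constants $\gamma,q>0$ and a set $\mathcal R\subseteq(0,\infty)$ accumulating at zero with the following property. For each $r\in\mathcal R$ and all large $n$,
\[\Pp^n_{y,z}(M<e_r)\geq q,\qquad\forall y,z\in F_n\cap B(x,\gamma r/5).\]
\end{lem}
\begin{proof}
By Assumption \ref{a2}, there is a $b>0$ such that the set $\mathcal R$ of radii satisfying $br\leq R(x,F\setminus B(x,r))<\infty$ accumulates at zero. Fix $r\in\mathcal R$ and $x_n\to x$. Let $G$ be the Green function of Lemma \ref{greenlem} for the network $F_n$, with $D=F_n\cap B(x,2r)$ and $\lambda=1/r$. Set $\gamma:=(5/b+2\mu(F))^{-1}$. By Lemmas \ref{transfer} and \ref{greenlem}(a), $G(x_n,x_n)\geq\gamma r$ for large $n$.

For large $n$, the points $y$ and $z$ are within $\gamma r/4$ of $x_n$, and all of $D$ is within $3r$ of $x_n$. Lemma \ref{greenlem}(b) then gives
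\[G(y,z)\geq G(x_n,x_n)-\frac{\gamma r}{2}\geq\frac12G(x_n,x_n),\qquad\max_{w\in D}G(w,w)\leq\left(1+\frac6\gamma\right)G(x_n,x_n).\]
The result follows from Lemma \ref{greenlem}(c), with $q=\gamma/(2\gamma+12)$.
\end{proof}

\begin{propn}\label{local}
Define $\vartheta_n(r,t):=\max\{\Pp^n_{y,z}(M>t):\ y,z\in F_n,\ d(y,z)\leq r\}$. For every $t>0$,
\[\lim_{r\to0}\limsup_{n\to\infty}\vartheta_n(r,t)=0.\]
\end{propn}
\begin{proof}
The assumptions pass to subsequences and $K$ is compact. It is therefore enough to show that $\Pp^n_{y_n,z_n}(M>t)\to0$ whenever $y_n$ and $z_n$ converge to the same point $x\in F$.

Take $\gamma$, $q$ and $\mathcal R$ from Lemma \ref{onescale}. Given $\varepsilon>0$, choose $J$ with $(1-q)^J\leq\varepsilon$. For radii $r_1<\dots<r_J$ in $\mathcal R$, set $\sigma_0:=0$ and $\sigma_j:=e_{r_1}+\dots+e_{r_j}$, with independent summands. Since $X$ is right-continuous, we can choose $r_J,r_{J-1},\dots,r_1$, in that order, so small that $\Pp(\sigma_J>t)\leq\varepsilon$ and
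\[\Pp_x\left(d(x,X_{\sigma_{j-1}})\geq\gamma r_j/5\right)\leq\varepsilon/J,\qquad j=1,\dots,J.\]
Let $E_j$ be the event that both discrete walks lie in $B(x,\gamma r_j/5)$ at time $\sigma_{j-1}$. By Lemma \ref{inv}, $\limsup_n\Pp^n_{y_n,z_n}(E_j^c)\leq2\varepsilon/J$. Applying Lemma \ref{onescale} and the Markov property at each time $\sigma_{j-1}$, for large $n$,
\[\Pp^n_{y_n,z_n}\left(M\geq\sigma_J,\ E_1\cap\dots\cap E_J\right)\leq(1-q)^J.\]
Hence $\limsup_n\Pp^n_{y_n,z_n}(M>t)\leq4\varepsilon$.
\end{proof}

By Lemma \ref{inv} and the Skorohod representation theorem, we can suppose from now on that, almost surely, $X^{n,j}\to X^j$ in $D(\mathbb R_+,K)$ for every $j$.

\begin{propn}\label{pair}
For $i<j$, $M^n_{ij}\to M_{ij}$ in probability. The limit is almost surely finite, and $\Pp(M_{ij}=t)=0$ for every $t>0$.
\end{propn}
\begin{proof}
We drop the indices $i,j$. The two limit processes almost surely have no common jump time, so the pairs converge in $D(\mathbb R_+,K^2)$. Let $M(r)$ and $M^n(r)$ be the first times that the respective pairs are at distance strictly less than $r$. Convergence of the paths gives
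\begin{equation}\label{semi}
\limsup_{n\to\infty}M^n(r)\leq M(r)\leq\liminf_{n\to\infty}M^n.
\end{equation}
The limit pair is a Feller process, and so it is quasi-left-continuous. If $\lim_{r\downarrow0}M(r)$ is finite, it follows that the pair lies on the diagonal at this time. Thus $M(r)\uparrow M$ almost surely, and $M\leq\liminf_nM^n$. Conditioning on one walk and applying Lemma \ref{target} to the other shows that $(M^n)$ is tight, and so $M<\infty$ almost surely.

In the other direction, the strong Markov property gives $\Pp(M^n>M^n(r)+t)\leq\vartheta_n(r,t)$. Together with (\ref{semi}) and $M(r)\leq M$, this implies
\[\limsup_{n\to\infty}\Pp(M^n>M+2t)\leq\limsup_{n\to\infty}\vartheta_n(r,t),\]
which tends to zero as $r\to0$ by Proposition \ref{local}.

Finally, by stationarity, $\Pp(M=t)\leq\Pp(M=t-s)$ for every $s\in(0,t)$. A law has at most countably many atoms, so $\Pp(M=t)=0$.
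\end{proof}

\section{Convergence of finite systems}\label{finite}

The rule (\ref{kappa}) involves strict inequalities, so some care is needed if three limit particles meet at once. The next proof does not require us to rule this out.

\begin{propn}\label{fin}
Under Assumptions \ref{a1} and \ref{a2}, $\kappa^n_j\to\kappa_j$ in probability for every $j\geq2$. Moreover, $\Pp(a^n_t(j)=a_t(j))\to1$ for every $j\geq1$ and $t>0$.
\end{propn}
\begin{proof}
By passing to subsequences, we can assume that $M^n_{ij}\to M_{ij}$ for all $i<j$, almost surely. We can also assume that no $M_{ij}$ is equal to $t$. We show by induction on $j$ that $\kappa^n_j\to\kappa_j$, and that $a^n_t(j)=a_t(j)$ for large $n$. The case $j=1$ is trivial.

Since $M_{p(j)j}<\kappa_{p(j)}$, the same inequality holds in the $n$th system for large $n$. Hence $\limsup_n\kappa^n_j\leq\kappa_j$. Now consider any subsequence along which $p^n(j)$ takes a constant value $i$. Along it, $\kappa^n_j=M^n_{ij}\to s:=M_{ij}$, where $s\leq\kappa_j$ and $s\leq\kappa_i$. There are two cases.

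If $s<\kappa_i$, then (\ref{kappa}) gives $\kappa_j=s$, and $p(j)=i$. If $s=\kappa_i$, then $i\geq2$, and the particles $j$, $i$ and $p(i)$ are at the same point at time $s$. Thus $M_{p(i)j}\leq s<\kappa_{p(i)}$, which gives $\kappa_j=s$ and $p(j)=p(i)$.

In both cases $\kappa^n_j\to\kappa_j$, and $a_t(j)=a_t(i)$ if $t>\kappa_j$. So if $t>\kappa_j$, then $a^n_t(j)=a^n_t(i)=a_t(i)=a_t(j)$ for large $n$ in the subsequence. If $t<\kappa_j$, then $a^n_t(j)=j=a_t(j)$ for large $n$. As there are only finitely many possible values of $i$, the induction is complete.
\end{proof}

\section{Tightness for particle numbers}\label{tightsec}

Our first estimate holds on any network. It uses two ideas of Oliveira \cite{Oliv}, namely Lemma \ref{target} and a comparison with a system in which only some meetings are fatal. His bound on the time taken to come down to $k$ particles contains a mixing time term, which is not small on our time scale. We avoid this term by repeatedly introducing new stationary walks.

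\begin{propn}\label{cdi}
On any network, with $h=\mu(F)\,\mathrm{diam}F$, for every $t>0$,
\[\E N(t)\leq\max\{2,12h/t\},\qquad\Pp(T>t)\leq41e^{-t/h}.\]
\end{propn}
\begin{proof}
We first show that, for $s,t\geq0$ and $k\in\mathbb N$,
\begin{equation}\label{rec}
\E N(t+s)\leq k+e^{-ks/h}\,\E N(t).
\end{equation}
Condition on $\xi_t$. Start an `old' walk from each occupied vertex, and start $k$ `new' walks from $\pi$, all independently. Remove an old walk when it first meets a new one, and make no other removals.

We can run the coalescing system inside this one. Attach each particle to the old walk at its position, and let it move with that walk. When an old walk is removed, attach its particle, if it has one, to a new walk at the same vertex. When two particles are at the same vertex, delete one of them. The remaining particles are at distinct vertices, and are hence attached to distinct walks. They therefore jump independently at the correct rates, and form a coalescing system started from $\xi_t$. It follows that $N(t+s)$ is stochastically dominated by the number of walks remaining after time $s$. Conditional on the path of an old walk, Lemma \ref{target} shows that it avoids all $k$ new walks with probability at most $e^{-ks/h}$. This proves (\ref{rec}).

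Taking $k=2^j$ and $s=2^{-j}h\ln4$ in (\ref{rec}), we see that $\E N(t)\leq2^{j+2}$ implies $\E N(t+s)\leq2^{j+1}$. The first of these inequalities holds at time zero if $j$ is large. Iterating downwards in $j$, and noting that $N$ is non-increasing and $2\ln4<3$, we obtain
\[\E N(3h2^{-j})\leq2^{j+1},\qquad\forall j\geq0.\]
The first claim follows by choosing the smallest $j$ with $3h2^{-j}\leq t$. For $t\geq3h$, (\ref{rec}) with $k=1$ gives $\Pp(T>t)\leq\E N(t)-1\leq2e^{3-t/h}$. Since $2e^3<41$, this proves the second claim, which is trivial for $t<3h$.
\end{proof}

We can now show that the unsampled particles are negligible. The device of restarting shortly after time zero is familiar from convergence proofs for the Brownian web and related flows, see \cite{NRS,BGS}.

\begin{propn}\label{tight}
Under Assumptions \ref{a1} and \ref{a2}, for every $t>0$ we have $\E N_n(t)\to\E N(t)<\infty$, and
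\[\lim_{k\to\infty}\limsup_{n\to\infty}\sum_{j>k}\Pp(\kappa^n_j>t)=0.\]
\end{propn}
\begin{proof}
Write $m_{n,k}(t):=\sum_{j\leq k}\Pp(\kappa^n_j>t)$ and $m_n(t):=\E N_n(t)$, and define $m_{\infty,k}$ and $m$ analogously for the limit system. Each $\kappa_j$, $j\geq2$, is one of the $M_{ij}$, and so has no atom in $(0,\infty)$. Proposition \ref{fin} therefore gives $m_{n,k}(t)\to m_{\infty,k}(t)$. By Fatou's lemma and Proposition \ref{cdi},
\begin{equation}\label{fatou}
m(t)\leq\liminf_{n\to\infty}m_n(t)\leq\max\{2,12h/t\}.
\end{equation}
Dominated convergence then shows that $m$ is continuous on $(0,\infty)$.

Fix $\delta,r>0$, and use the graphical construction on $F_n$. Independently of the clocks, sample $k$ points from $\pi_n$, and consider the paths started from them at time $\delta$. At time $t+\delta$, these occupy $m_{n,k}(t)$ vertices on average. Any other vertex occupied by $\xi^n_{t+\delta}$ is the position of a particle of $\xi^n_\delta$ that has merged with none of the $k$ paths. For a particle located at $y$ at time $\delta$, this requires either that no sampled point lies in $B(y,r)$, or that the particle fails to meet the path from the first such point within time $t$. Hence
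\[m_n(t+\delta)\leq m_{n,k}(t)+m_n(\delta)\left(\max_{y\in F_n}\left(1-\pi_n(B(y,r))\right)^k+\vartheta_n(r,t)\right).\]
By Assumption \ref{a1}, $\liminf_n\min_{y\in F_n}\pi_n(B(y,r))>0$. By Proposition \ref{cdi}, $m_n(\delta)$ is bounded in $n$. We now let $n\to\infty$, then $k\to\infty$, and then $r\to0$, using Proposition \ref{local} for the last step. This yields $\limsup_nm_n(t+\delta)\leq m(t)$.

Replacing $t$ by $t-\delta$ and letting $\delta\to0$, we obtain $\limsup_nm_n(t)\leq m(t)$. In view of (\ref{fatou}), $m_n(t)\to m(t)$. The sum in the statement thus converges as $n\to\infty$ to $m(t)-m_{\infty,k}(t)$, and this tends to zero as $k\to\infty$.
\end{proof}

\section{Convergence of quenched law}\label{quenched}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{fatou}), $N(t)$ is almost surely finite for every $t>0$, and so $(\kappa_j)_{j\geq2}\in c_0$. For each $t>0$, Proposition \ref{tight} implies that
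\begin{equation}\label{tail}
\lim_{k\to\infty}\limsup_{n\to\infty}\Pp\Big(\sup_{j>k}\kappa^n_j>t\Big)=0.
\end{equation}
Together with Proposition \ref{fin}, this shows that $\sup_{j\geq2}|\kappa^n_j-\kappa_j|\to0$ in probability under our coupling, which gives the joint convergence.

At a fixed $t>0$, almost surely every $X^j$ is continuous and no $\kappa_j$ is equal to $t$. Hence, with probability tending to one, the same finite set of labels is alive at time $t$ in both systems, and the positions of these particles converge. Along with Proposition \ref{tight} and (\ref{fatou}), this proves (a).

For (b), the supremum is continuous on $c_0$, and the tail bound of Proposition \ref{cdi} gives uniform integrability of every power of $T_n$. Since $T=\kappa_j$ for some $j\geq2$, it is finite and has no atom in $(0,\infty)$. Finally, there is almost surely a smallest $j$ with $X^j_0\neq X^1_0$, and for this index $\kappa_j=M_{1j}>0$. Thus $T>0$.
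\end{proof}

\begin{proof}[Proof of Corollary \ref{voter}]
By duality, $\Pp(C_n\leq t)=\E(\theta^{N_n(t)}+(1-\theta)^{N_n(t)})$, and this converges by Theorem \ref{main}(a). Duality also shows that $C_n$ is stochastically dominated by $T_n$, so its moments converge.

Let $(\omega_i)_{i\geq1}$ be Bernoulli($\theta$) variables, independent of each other and of the walks. Again by duality, a sample of size $k$ from the random measure in the statement has the law of $(X^{n,j}_0,\omega_{a^n_t(j)})_{j\leq k}$. By Proposition \ref{fin}, this converges in distribution to $(X^j_0,\omega_{a_t(j)})_{j\leq k}$. Hence the expectation of each product $\prod_{j\leq k}\int f_j\,d\nu$, evaluated at the random measure $\nu$, converges when the $f_j$ are continuous. These products span a dense set of continuous functions on the compact space of probability measures on $K\times\{0,1\}$, and the result follows.
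\end{proof}

\section{Resistance bounds and convergence of annealed law}\label{annealed}

It remains to check Assumption \ref{a2} in examples. For doubling spaces, bounds of the following kind are well known, see \cite{Kigami}; we include the short argument.

\begin{lem}\label{doubling}
If a compact resistance metric space is doubling, then it satisfies Assumption \ref{a2}.
\end{lem}
\begin{proof}
For $i\geq0$, let $W_i$ be a maximal $2^{i-1}r$-separated subset of $B(x,2^{i+1}r)\setminus B(x,2^ir)$. By doubling, $\#W_i\leq L$ for a constant $L$. For $w\in W_i$, the function $f_w:=g_x(\cdot,w)/R(x,w)$ vanishes at $x$ and has energy at most $2^{-i}/r$. By (\ref{green}), it is at least $1/2$ on $B(w,2^{i-1}r)$. Thus $(1-2\max_wf_w)_+$, with the maximum taken over $\bigcup_iW_i$, is equal to one at $x$, vanishes outside $B(x,r)$, and has energy at most $8L/r$.
\end{proof}

The continuum random tree is not doubling, but each of its points has many good scales. Let $\T$ be the real tree coded by a normalised Brownian excursion $\mathbf e$, and let $[s]$ be the point corresponding to $s\in[0,1]$. Its resistance metric is the tree metric $d_\T$, and $\En(f)$ is the integral of $|f'|^2$ with respect to length. We treat several points at once, so as to allow for gluing.

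\begin{lem}\label{crt}
Almost surely, for every $l\geq1$ and all $x_1,\dots,x_l\in\T$,
\[\limsup_{r\to0}\ \min_{i\leq l}\ r^{-1}R(x_i,\T\setminus B(x_i,r))>0.\]
\end{lem}
\begin{proof}
For $y\in\T$, let $Z_j(y)$ be the number of points at distance $2^{-j}$ from $y$ that lie on an arc from $y$ to a point at distance $2^{1-j}$. We claim that there are constants $L$ and $C$ such that, for every $s\in[0,1]$ and $J\geq1$,
\begin{equation}\label{arms}
\Pp\Big(\sum_{j=1}^JZ_j([s])>LJ\Big)\leq C2^{-4J}.
\end{equation}
The law of $\T$ is invariant under re-rooting at $[s]$ for each fixed $s$ \cite{DLG}, so we can take $s=0$. Then $Z_j$ is at most the number of upcrossings of $[2^{-j},2^{1-j}]$ by $\mathbf e$. For each $j$, at most one of these straddles time $1/2$. Each half of $\mathbf e$, read from its endpoint, has density at most $2\sqrt2$ with respect to a three-dimensional Bessel process on $[0,1/2]$ started from zero. It is thus enough to bound the total number $V$ of crossings of these $J$ intervals, in either direction, by the Bessel process.

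From its first visit to $2^{-J}$, the successive distinct levels of the form $2^i$ visited by the Bessel process are $(2^{S_i})_{i\geq0}$, where $S$ is a random walk started from $-J$ that steps up with probability $2/3$ and down otherwise. Each crossing is a step of $S$ taken from a non-positive value. Therefore
\[\Pp(V>v)\leq\sum_{i\geq v}\Pp(S_i\leq0)\leq\sum_{i\geq v}\E2^{-S_i/2}=2^{J/2}\sum_{i\geq v}\left(\frac{2\sqrt2}{3}\right)^i,\]
and (\ref{arms}) follows on taking $L$ large.

By the Borel--Cantelli lemma, almost surely, for all large $J$ we have $\sum_{j\leq J}Z_j([s])\leq LJ$ for every $s\in8^{-J}\mathbb Z\cap[0,1]$. Since $\mathbf e$ is H\"older continuous with exponent $2/5$, for large $J$ every point of $\T$ is within $2^{-J-1}$ of such a point $[s]$. Given $x_1,\dots,x_l$, choose such approximating points $y_1,\dots,y_l$. By averaging, there is a $j\in(J/2,J]$ with $\sum_iZ_j(y_i)\leq2lL$. Set $r:=2^{-j}$.

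Let $\T_i$ be the union of the arcs from $y_i$ to the $Z_j(y_i)$ points being counted, let $\phi_i$ be the projection of $\T$ onto $\T_i$, and define $f_i(z):=1-d_\T(y_i,\phi_i(z))/r$. This function vanishes outside $B(y_i,2r)$, has energy at most $Z_j(y_i)/r$, and satisfies $f_i(x_i)\geq1/2$. Using $1\wedge2f_i$ as a test function, we find that
\[R(x_i,\T\setminus B(x_i,3r))\geq\frac{r}{8lL},\qquad i=1,\dots,l.\]
Since $J$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\begin{cor}\label{glue}
Almost surely, every space obtained from $\T$ by multiplying distances by a constant and identifying finitely many pairs of points satisfies Assumption \ref{a2}.
\end{cor}
\begin{proof}
The assumption is unaffected by scaling. The resistance form of the glued space is the restriction of $\En$ to functions that agree at identified points, and so gluing does not increase resistance distances. Let $x_1,\dots,x_l$ be the preimages of a point $x$. By Lemma \ref{crt}, there are a constant $C$ and arbitrarily small $r$ for which we can find $f_i:\T\to[0,1]$ with $f_i(x_i)=1$, $f_i=0$ outside $B(x_i,r)$, and $\En(f_i)\leq C/r$. If $r$ is small, then these balls contain no identified points other than the $x_i$. Hence $\max_if_i$ defines a function on the glued space that is equal to one at $x$, vanishes outside $B(x,r)$, and has energy at most $lC/r$.
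\end{proof}

\begin{proof}[Proof of Theorem \ref{ann}]
Dividing resistances by $\alpha_n$ and the measure by $\beta_n$ speeds up the walk by the factor $\alpha_n\beta_n$. Take $(\alpha_n,\beta_n)=(n^{1/3},n^{2/3})$ in case (i), and $(\alpha_n,\beta_n)=(n^{1/2},n)$ in cases (ii) and (iii), so that $\alpha_n\beta_n=s_n$. With the counting measure, the rescaled networks converge in distribution in the Gromov--Hausdorff--Prohorov topology, to the following limits.

In case (i), the limit is a real tree with finitely many pairs of points identified, equipped with its resistance metric. Given its length, the excursion coding this tree has a law that is absolutely continuous with respect to that of a Brownian excursion of the same length. See \cite{ABG,Cr12} and \cite[Section 8.3]{Cr18}. In case (ii), the limit is $\T$ with distances multiplied by a constant \cite{Aldous}. In case (iii), it is $\T$ with distances and mass multiplied by random factors. This is a theorem of Blanc-Renaudie and Hutchcroft, stated in \cite[Theorem 2.1(ii)]{CCF}.

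With the degree measure, the same limits hold with the mass multiplied by a constant. In case (iii), this is \cite[Theorem 1.3(ii)]{CCF}. In the other cases, fix a rooted spanning tree, and move the mass that each of its edges contributes to the degree measure to the endpoint further from the root. Mass moves a rescaled distance of at most $\alpha_n^{-1}$, and the number of other edges is tight. So the degree measure is asymptotically twice the counting measure.

In each case, Corollary \ref{glue} shows that the limit almost surely satisfies Assumption \ref{a2}. By the Skorohod representation theorem, we can construct the spaces so that Assumption \ref{a1} also holds almost surely. Theorem \ref{main} and Corollary \ref{voter} then give almost sure convergence of the conditional laws and their moments. The limits are measurable, being limits of measurable functions of finite graphs. Convergence of the annealed laws follows by dominated convergence.
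\end{proof}

\appendix
\section*{Appendix}

\section{Simple random walk estimates}

In this section, $(F,R,\mu)$ is a network.

\subsection{Meeting before leaving a set}

For $D\subseteq F$ and $\lambda>0$, let $p^D_t$ be the transition density with respect to $\mu$ of the walk killed on leaving $D$, and set $G(y,z):=\int_0^\infty e^{-\lambda t}p^D_t(y,z)\,dt$. Part (c) below is a version of the Green function criterion of Barlow, Peres and Sousi \cite{BPS}.

\begin{lem}\label{greenlem}
(a) For $x\in D$, $G(x,x)^{-1}\leq R(x,F\setminus D)^{-1}+\lambda\mu(F)$.

(b) $G$ is symmetric, and $|G(y,z)-G(y',z)|\leq R(y,y')$ for all $y,y',z\in F$.

(c) If $\zeta$ is an independent exponential variable of rate $2\lambda$, then
\[\Pp_{y,z}(M<\zeta)\geq\frac{G(y,z)}{\max_{w\in D}G(w,w)}.\]
\end{lem}
\begin{proof}
By the Dirichlet principle, $G(x,x)^{-1}$ is the minimum of $\En(f)+\lambda\int f^2d\mu$ over functions with $f(x)=1$ that vanish outside $D$. The minimiser of $\En$ alone takes values in $[0,1]$, and (a) follows.

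For (b), symmetry comes from reversibility, and we can assume that $z\in D$. Write $\Delta f(x):=\sum_yc(x,y)(f(y)-f(x))$. Then $\Delta G(\cdot,z)=\nu-\delta_z$, where $\nu$ is non-negative, and has total mass one because $\Delta f$ always sums to zero. Since $\Delta g_w(\cdot,z)=\delta_w-\delta_z$, the function $G(\cdot,z)$ differs from $\sum_w\nu(w)g_w(\cdot,z)$ by a constant. Each $g_w(\cdot,z)$ is 1-Lipschitz by (\ref{green}).

For (c), let $\zeta'$ be the minimum of $\zeta$ and the exit times of the two walks from $D$. The collision local time $\ell:=\int_0^{\zeta'}\mathbf 1_{\{X_t=Y_t\}}\mu(X_t)^{-1}dt$ satisfies
\[\E_{y,z}\ell=\int_0^\infty e^{-2\lambda t}\sum_wp^D_t(y,w)p^D_t(z,w)\mu(w)\,dt=\int_0^\infty e^{-2\lambda t}p^D_{2t}(y,z)\,dt=\frac12G(y,z).\]
No collision local time is accumulated before $M$. The strong Markov property therefore gives $G(y,z)=\E_{y,z}(G(X_M,X_M);M<\zeta')$, which implies the result.
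\end{proof}

\subsection{Hitting a moving target}

The next lemma is, up to the form of the constant, Oliveira's meeting time lemma \cite{Oliv}.

\begin{lem}\label{target}
Let $u:[0,s]\to F$ be a deterministic right-continuous path with finitely many jumps, and let $h=\mu(F)\,\mathrm{diam}F$. For the walk started from $\pi$,
\[\Pp\left(X_t\neq u(t)\text{ for all }t\leq s\right)\leq e^{-s/h}.\]
\end{lem}
\begin{proof}
If $f(v)=0$, then (\ref{holder}) gives $\int f^2d\mu\leq h\En(f)$. The semigroup $Q^v_t$ of the walk killed at $v$ thus has norm at most $e^{-t/h}$ on $L^2(\pi)$. If $u$ takes the values $v_1,\dots,v_l$ for successive durations $t_1,\dots,t_l$, then the probability is at most $\langle1,Q^{v_1}_{t_1}\cdots Q^{v_l}_{t_l}1\rangle_\pi\leq e^{-s/h}$.
\end{proof}

\section{Meeting at a hub}

\begin{proof}[Proof of Proposition \ref{counter}]
Fix an integer $L\geq1$. Let $F_n$ be a star with centre $o$ that has, for each $j=1,\dots,n$, exactly $L4^j$ leaves attached by edges of resistance $2^{-j}$, each of mass $16^{-j}/L$. Give the centre mass $\varepsilon_n\leq1/4$, where $\varepsilon_n\to0$. Whatever the choice of $(\varepsilon_n)$, Assumption \ref{a1} holds, and the limit is the corresponding infinite star, with total mass $1/3$ and no atom at $o$. Write $w_n:=\mu_n(F_n)\leq1$, and let $M^n$ be the meeting time of two independent stationary walks.

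First take $\varepsilon_n=16^{-n}$, and write $c(x):=\sum_yc(x,y)$. The stationary pair enters the diagonal at the same mean rate as it leaves, and so
\[\Pp(M^n\leq t)\leq w_n^{-2}\sum_x\left(\mu_n(x)^2+2t\mu_n(x)c(x)\right).\]
The leaves contribute at most $1/L+2t$ to the sum. The contribution of the centre tends to zero, since $c(o)\leq2L8^n$. Hence
\begin{equation}\label{light}
\limsup_{n\to\infty}\Pp(M^n\leq t)\leq9(1/L+2t).
\end{equation}

Next take $\varepsilon_n=4^{-n}$, and let $p_s$ be the transition density from $o$ to $o$ with respect to $\mu_n$. This is decreasing in $s$. So, for $\lambda=1/s$, the series and parallel laws give
\[p_s\leq e\lambda\int_0^\infty e^{-\lambda v}p_v\,dv=e\Big(\varepsilon_n+\sum_{j=1}^n\frac{4^{-j}}{1+\lambda32^{-j}/L}\Big)^{-1}.\]
For $s\leq1$, let $j$ be the smallest positive integer with $32^{-j}\leq s$, so that $4^{-j}\geq s^{2/5}/4$. Whether or not $j\leq n$, the expression in brackets is at least $4^{-j}/2$. Thus $p_s\leq8es^{-2/5}$. The variable $I:=\varepsilon_n^{-2}\int_0^t\mathbf 1_{\{X_s=Y_s=o\}}ds$ satisfies $\E I=t/w_n^2$ and $\E I^2\leq2(\E I)\int_0^tp_s^2\,ds$. By the Cauchy--Schwarz inequality, for $t\leq1$,
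\begin{equation}\label{heavy}
\Pp(M^n\leq t)\geq\Pp(I>0)\geq\frac{t}{2\int_0^tp_s^2\,ds}\geq\frac{t^{4/5}}{640e^2}.
\end{equation}

Choose $t_0\leq1/2$ so small that the right-hand side of (\ref{heavy}) exceeds $27t$ on $[t_0,2t_0]$, and then choose $L\geq1/t_0$. On this interval, the right-hand side of (\ref{light}) is at most $27t$. If we use the first choice of $\varepsilon_n$ for even $n$ and the second for odd $n$, then Assumption \ref{a1} holds, but $\Pp(M^n\leq t)$ fails to converge for every $t\in[t_0,2t_0]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields \textbf{152} (2012).
\bibitem{Aldous} D. Aldous, \emph{The continuum random tree III}, Ann. Probab. \textbf{21} (1993).
\bibitem{Arratia} R. Arratia, \emph{Coalescing Brownian motions on the line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.
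\bibitem{BPS} M. T. Barlow, Y. Peres and P. Sousi, \emph{Collisions of random walks}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{48} (2012).
\bibitem{BGS} N. Berestycki, C. Garban and A. Sen, \emph{Coalescing Brownian flows: a new approach}, Ann. Probab. \textbf{43} (2015).
\bibitem{CCF} M. Cabezas, D. A. Croydon and A. Fribergh, \emph{Scaling limits of random walks on critical percolation clusters}, arXiv:2612.14042.
\bibitem{Cox} J. T. Cox, \emph{Coalescing random walks and voter model consensus times on the torus in $\mathbb Z^d$}, Ann. Probab. \textbf{17} (1989).
\bibitem{Cr08} D. A. Croydon, \emph{Convergence of simple random walks on random discrete trees to Brownian motion on the continuum random tree}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008).
\bibitem{Cr12} D. A. Croydon, \emph{Scaling limit for the random walk on the largest connected component of the critical random graph}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012).
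\bibitem{Cr18} D. A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018).
\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{On the re-rooting invariance property of L\'evy trees}, Electron. Commun. Probab. \textbf{14} (2009).
\bibitem{EMS} S. N. Evans, B. Morris and A. Sen, \emph{Coalescing systems of non-Brownian particles}, Probab. Theory Related Fields \textbf{156} (2013).
\bibitem{FINR} L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, \emph{The Brownian web: characterization and convergence}, Ann. Probab. \textbf{32} (2004).
\bibitem{Kigami} J. Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012).
\bibitem{KPT} V. Koval, Y. Peres and P. Trapman, \emph{Meeting and coalescence times for random walks in the largest component of the Erd\H{o}s--R\'enyi random graph}, arXiv:2607.13183.
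\bibitem{Liggett} T. M. Liggett, \emph{Interacting particle systems}, Springer, 1985.
\bibitem{NRS} C. M. Newman, K. Ravishankar and R. Sun, \emph{Convergence of coalescing nonsimple random walks to the Brownian web}, Electron. J. Probab. \textbf{10} (2005).
\bibitem{Noda} R. Noda, \emph{Convergence of space-time occupation measures of stochastic processes and its application to collisions}, preprint, 2025.
\bibitem{Oliv} R. I. Oliveira, \emph{On the coalescence time of reversible random walks}, Trans. Amer. Math. Soc. \textbf{364} (2012).
\bibitem{OlivMF} R. I. Oliveira, \emph{Mean field conditions for coalescing random walks}, Ann. Probab. \textbf{41} (2013).
\end{thebibliography}

\end{document}
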